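\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Question}{Question}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Frobenius fields and irreducibility]{Frobenius fields and the irreducibility of self-dual compatible systems of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

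\begin{abstract}
We give a short proof of the theorem of Duan and Wang on the irreducibility of pure, regular, self-dual weakly compatible systems of rank $3$ over $\Q$. Like the original proof, it uses Calegari's theorem on even Galois representations. Pan's modularity theorem, the residual image theorems for compatible systems and the theory of Hecke characters are all replaced by elementary arguments with traces and quadratic fields. We also prove the Tate conjecture for the elliptic surfaces of van Geemen and Top, for all primes and all parameters $a\neq\pm1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The members of a compatible system of $\ell$-adic Galois representations have the same Frobenius polynomials, and they are expected to decompose in the same way. The shape of the eigenvalues does not decide this, even in dimension three. Every element of $\mathrm{SO}_3$ has eigenvalues $1,\alpha,\alpha^{-1}$, and so does every element of the reducible group $1\times\mathrm{SL}_2$.

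\begin{Question}\label{Q}
For how many $\ell$ can a self-dual compatible system of rank $3$ be reducible?
\end{Question}

\subsection{Main results}

Duan and Wang answered Question~\ref{Q} for pure regular systems over $\Q$ in \cite[Theorem~1.1]{DW}. The purpose of this paper is to give a simpler proof of their theorem. The terminology is recalled in Section~\ref{sec-background}.

\begin{Thm}[Duan--Wang]\label{main}
Consider a weakly compatible system $\{\rho_\ell\}_\ell$ of representations of $G_\Q$ which is defined over $\Q$, of rank $3$, regular and pure of weight $0$. If every $\rho_\ell$ is self-dual, then one of the following holds.
\begin{enumerate}
\item The primes $\ell$ for which $\rho_\ell$ is absolutely irreducible have Dirichlet density one.
\item Every $\rho_\ell$ is the direct sum of a character $\psi_\ell$ and an odd, irreducible, $2$-dimensional $\overline{\Q}_\ell$-representation $r_\ell$.
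\end{enumerate}
\end{Thm}

They applied this to the elliptic surfaces $\mathcal S_a$ of geometric genus $3$ constructed by van Geemen and Top \cite{vGT}. A separate geometric argument gives that application in a stronger form.

\begin{Thm}\label{tate}
For every $a\in\Q\setminus\{\pm1\}$ and every prime $\ell$, the cycle class map
\[
\NS(\mathcal S_a)\otimes_\Z\Q_\ell\longrightarrow H^2_{\text{\rm\'et}}((\mathcal S_a)_{\overline\Q},\Q_\ell(1))^{G_\Q}
\]
is an isomorphism.
\end{Thm}

\begin{Rmk}
In \cite[Theorem~1.2]{DW} this is obtained for a density one set of $\ell$, when $a\equiv2,3\pmod5$ and neither of $2(1\pm a)$ is a square. The auxiliary conditions $(\ast)$ and $(\ast\ast)$ verified there play no role in our proof.
\end{Rmk}

\subsection{The approach to Theorem \ref{main}}

A reducible $\rho_\ell$ has a self-dual summand $r_\ell$ of dimension $2$. If one such summand is odd, then, after a normalization, $1\oplus\rho_\ell$ is invariant under a quadratic twist. This can be read from Frobenius traces, so it holds for every $\ell$, and (2) follows.

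If a summand is even, complex conjugation acts on it by a scalar. Together with purity, this forces the Frobenius eigenvalues to generate infinitely many imaginary quadratic fields $\Q(\sqrt{d_p})$. On the other hand, Calegari's theorem \cite{Ca} shows that an even $r_\ell$ has reducible or dihedral reduction when $\ell>7$. An identity for diagonal $2\times2$ matrices then makes $d_pd_q$ a square modulo $\ell$. These are infinitely many independent quadratic conditions on $\ell$, and (1) follows.

\subsection{Remark on the method and earlier work}

Besides Calegari's theorem, the proof in \cite{DW} has four inputs:
\begin{itemize}
\item the classification of algebraic Hecke characters of totally real fields;
\item Pan's theorem on the Fontaine--Mazur conjecture \cite{Pan};
\item the residual irreducibility theorem \cite[Proposition~5.3.2]{BLGGT}, which rests on Larsen's maximality theorem \cite{La};
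\item the result \cite[Proposition~2.7]{CG}, which excludes dihedral reductions.
\end{itemize}
We use none of these, and no algebraic monodromy groups. We do keep Calegari's theorem, which concerns a single representation whose residual image is already known to be large. An input of this kind is to be expected. Applied to $\{1\oplus r_\ell\}_\ell$, Theorem~\ref{main} rules out pure regular systems $\{r_\ell\}_\ell$ over $\Q$ of rank $2$ and trivial determinant, and this is a case of the even Fontaine--Mazur conjecture.

Other work on the subject uses general big image theorems. Residual irreducibility for a density one set of primes is proved in \cite{PSW} and \cite{BH}, again by way of \cite{La}. For regular \emph{strictly} compatible systems of rank $3$, Hui \cite[Theorem~1.1]{Hui} shows that irreducibility for one prime implies it for all primes. His proof uses algebraic envelopes of residual images and potential automorphy. Both his compatibility hypothesis and his conclusion are stronger than those of Theorem~\ref{main}. Duan, Wang and Weiss \cite{DWW} treat rank $5$ with related tools.

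The division into odd and even summands and the appeal to \cite{Ca} are taken from \cite{DW}, and Lemma~\ref{small} adapts their verification of Calegari's local hypothesis. The self-twist of an odd self-dual representation is also used in \cite{DWW}. Testing a residual image with a split and a non-split Frobenius element goes back to Serre \cite[\S2.8]{Se72}, and the use of many Frobenius splitting fields to reach density one goes back to Larsen and Pink \cite{LP}. Infinitude of the set of Frobenius fields is known for elliptic curves without complex multiplication (see \cite{KPR}, which refers to exercises of Serre), and Khare \cite{Kh} has a version for strictly compatible systems. Lemma~\ref{fields} obtains it directly from evenness. Its proof is modelled on the classical use of the Weil bound to produce ordinary primes, and on the fact that an ordinary prime splits in its own Frobenius field.

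For Theorem~\ref{tate}, we observe that $\mathcal S_a$ has three commuting involutions whose quotients are covered by known cases of the Tate conjecture. Decomposing cohomology in this way is standard; see \cite{Lat} and \cite{GP} for other surfaces of geometric genus $3$.

\subsection{Outline of the paper}

Section~\ref{sec-background} states the results we quote for Theorem~\ref{main}, and Section~\ref{sec-proof} contains its whole proof. Section~\ref{sec-tate} proves Theorem~\ref{tate} and is independent of the other two.

\subsection{Notations and conventions}

We write $G_K$ for the absolute Galois group of a field $K$. In $G_\Q$ we fix a complex conjugation $c$, and $\Frob_p$ denotes any geometric Frobenius element at $p$. All $\ell$-adic representations are continuous and have coefficients in $\overline\Q_\ell$. The dual of $r$ is $r^*$, and $\overline r$ is its semisimplified reduction, taken over $\overline\F_\ell$. The mod $\ell$ cyclotomic character is $\overline\varepsilon_\ell$. ``Almost all'' means all but finitely many.

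\section{Background on Galois representations}\label{sec-background}

\subsection{\texorpdfstring{$\ell$}{l}-adic representations}

A representation $r$ is \emph{self-dual} if $r\cong r^*$. A $2$-dimensional representation $r$ of $G_\Q$ is \emph{odd} if $\det r(c)=-1$, and \emph{even} otherwise.

We use the Chebotarev density theorem and the following standard facts. A semisimple representation in characteristic $0$ is determined by its trace, and it remains semisimple on a normal subgroup of finite index. A summand of a de Rham representation is de Rham, and its Hodge--Tate weights form a sub-multiset of the original ones. A representation with finite image has all Hodge--Tate weights equal to $0$.

The one deep result we need is \cite[Theorem~1.1]{Ca}.

\begin{Thm}[Calegari]\label{calegari}
Let $\ell>7$, and let $r\colon G_\Q\to\GL_2(\overline\Q_\ell)$ be unramified at almost all primes. Assume that
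\begin{enumerate}
\item[(a)] $r|_{G_{\Q_\ell}}$ is de Rham (equivalently, potentially semistable) with distinct Hodge--Tate weights;
\item[(b)] $\overline r$ is irreducible and not of dihedral type;
\item[(c)] no twist of $\overline r|_{G_{\Q_\ell}}$ has the form $\left(\begin{smallmatrix}\overline\varepsilon_\ell&*\\0&1\end{smallmatrix}\right)$.
\end{enumerate}
Then $r$ is modular, and hence odd.
\end{Thm}

When (b) fails, $\overline r$ is a sum of two characters or is induced from a subgroup of index $2$. In a suitable basis, every matrix in its image is then diagonal or antidiagonal.

\subsection{Weakly compatible systems}

We use the definition in \cite{DW}, specialized to $\Q$.

\begin{Def}
A \emph{weakly compatible system of rank $n$ defined over $\Q$} consists of a semisimple representation $\rho_\ell\colon G_\Q\to\GL_n(\overline\Q_\ell)$ for each prime $\ell$, subject to two conditions.
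\begin{enumerate}
\item There are a finite set of primes $S$ and polynomials $Q_p\in\Q[X]$, $p\notin S$, such that whenever $p\notin S\cup\{\ell\}$, the representation $\rho_\ell$ is unramified at $p$ and $Q_p$ is the characteristic polynomial of $\rho_\ell(\Frob_p)$.
\item Each $\rho_\ell|_{G_{\Q_\ell}}$ is de Rham, and its multiset $H$ of Hodge--Tate weights does not depend on $\ell$.
\end{enumerate}
The system is \emph{regular} if $H$ has no repeated element. It is \emph{pure of weight $0$} if $H=-H$ and all complex roots of all $Q_p$ have absolute value $1$.
\end{Def}

The definition in \cite[\S5.1]{BLGGT} also asks that $\rho_\ell$ be crystalline at $\ell$ for $\ell\notin S$. We do not need this.

\section{Irreducibility of \texorpdfstring{$\ell$}{l}-adic representations}\label{sec-proof}

Let $\{\rho_\ell\}_\ell$ be as in Theorem~\ref{main}. By self-duality $\det\rho_\ell$ takes values in $\{\pm1\}$, and by Chebotarev it does not depend on $\ell$. Twisting by this character affects neither the hypotheses nor the two conclusions. We may therefore assume that $\det\rho_\ell=1$, and also that $2\in S$.

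The roots of $Q_p$ are stable under inversion and have product $1$, so
\[
Q_p(X)=(X-1)(X^2-a_pX+1),\qquad a_p\in\Q.
\]
Purity gives $|a_p|\le2$. For each $\ell\ne p$ the image of $\rho_\ell$ is compact, so $a_p$ is $\ell$-integral. Thus $a_p\in\Z[1/p]$, and by Chebotarev $\tr\rho_\ell$ takes values in $\Z_\ell$.

A reducible $\rho_\ell$ has one or three $1$-dimensional constituents. Those which are not self-dual come in dual pairs, so at least one is self-dual. For each such $\ell$ we can therefore fix a decomposition
\begin{equation}\label{decomp}
\rho_\ell\cong\psi_\ell\oplus r_\ell,\qquad \psi_\ell^2=1,\qquad r_\ell\cong r_\ell^*,\qquad \det r_\ell=\psi_\ell.
\end{equation}
We do not assume that $r_\ell$ is irreducible. Its trace $\tr\rho_\ell-\psi_\ell$ takes values in $\Z_\ell$. By regularity it has distinct Hodge--Tate weights, and in particular infinite image.

\subsection{Odd summands}

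\begin{Prop}\label{odd}
If $\rho_{\ell_0}$ is reducible and $r_{\ell_0}$ is odd for one prime $\ell_0$, then conclusion $(2)$ of Theorem~\ref{main} holds.
\end{Prop}

\begin{proof}
Put $\psi=\psi_{\ell_0}\colon G_\Q\to\{\pm1\}$, so that $\psi(c)=-1$. In dimension $2$ one always has $r\cong r^*\otimes\det r$, so $r_{\ell_0}\cong r_{\ell_0}\otimes\psi$. Hence
\[
1\oplus\rho_\ell\cong(1\oplus\rho_\ell)\otimes\psi
\]
for $\ell=\ell_0$. The Frobenius traces of both sides are independent of $\ell$, so there is such an isomorphism for every $\ell$. The right side contains $\psi\neq1$. Therefore $\rho_\ell\cong\psi\oplus r$, where $r$ is self-dual of determinant $\psi$, and so is odd.

If $r$ were a sum of characters $\chi_1\oplus\chi_2$, self-duality would give $\chi_1\chi_2=1$ or $\chi_1^2=\chi_2^2=1$. The first contradicts $\psi\ne1$, and the second contradicts regularity. So $r$ is irreducible.
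\end{proof}

\subsection{Even summands}

Define
\[
T=\{\ell:\rho_\ell\text{ is reducible and }r_\ell\text{ is even}\},\qquad P=\{p\notin S:a_p\notin\Z\}.
\]
For $p\in P$, put $d_p=a_p^2-4$ and $K_p=\Q(\sqrt{d_p})$. We have $d_p<0$ because $|a_p|<2$. Moreover $a_p^{-1}\in p\Z_p$ and $p$ is odd, so $d_p=a_p^2(1-4a_p^{-2})$ is a square in $\Q_p$. Thus
\begin{equation}\label{split}
K_p\text{ is an imaginary quadratic field in which }p\text{ splits}.
\end{equation}

\begin{Lem}\label{fields}
If $T$ is nonempty, there are infinitely many distinct fields $K_p$ with $p\in P$.
\end{Lem}

\begin{proof}
Fix $\ell\in T$ and suppose there are only finitely many. Let $E$ be their compositum with the field cut out by $\psi_\ell$. It is a finite abelian extension of $\Q$.

Consider a prime $p\notin S\cup\{\ell\}$, unramified in $E$, with $\Frob_p\in cG_E$. It is inert in every imaginary quadratic subfield of $E$, so $p\notin P$ by \eqref{split}. Since $\psi_\ell(\Frob_p)=\psi_\ell(c)=1$, we get
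\[
\tr r_\ell(\Frob_p)=a_p\in\{0,\pm1,\pm2\}.
\]
By Chebotarev, $\tr r_\ell$ takes only these five values on $cG_E$.

The matrix $r_\ell(c)$ has square $1$ and determinant $1$, so it is the scalar $\pm1$. Hence $\tr r_\ell$ takes only these values on $G_E$ as well. By continuity it equals $2$ on some open normal subgroup of $G_\Q$. The restriction of $r_\ell$ to that subgroup is semisimple, hence trivial. This is impossible, since $r_\ell$ has infinite image.
\end{proof}

\begin{Lem}\label{small}
Let $\ell\in T$ with $\ell>7$. In a suitable basis, every matrix in the image of $\overline r_\ell$ is diagonal or antidiagonal.
\end{Lem}

\begin{proof}
The representation $r_\ell$ is even and satisfies condition (a) of Theorem~\ref{calegari}. It is enough to check (c), for then (b) must fail.

Choose $g\in G_{\Q_\ell}$ such that $w=\overline\varepsilon_\ell(g)$ generates $\F_\ell^\times$. If (c) fails, then $\overline r_\ell(g)$ has eigenvalues $\lambda w$ and $\lambda$ for some $\lambda\in\overline\F_\ell^\times$. By self-duality,
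\[
(\tr\overline r_\ell(g))^2=\tr\overline r_\ell(g)\cdot\tr\overline r_\ell(g^{-1})=(1+w)^2/w.
\]
Since $w\ne-1$, the right side is not a square in $\F_\ell$. But $\tr\overline r_\ell(g)\in\F_\ell$, a contradiction.
\end{proof}

\begin{Lem}\label{square}
Let $p,q\in P$. Then $d_pd_q$ is a nonzero square modulo $\ell$ for almost all $\ell\in T$.
\end{Lem}

\begin{proof}
Take $\ell\in T$ such that $\ell>7$, $\ell\ne p,q$, and $a_p,a_q,d_p,d_q$ are $\ell$-adic units. As $a_p\neq\pm2$, the number $-1$ is not a root of $Q_p$. Hence $\psi_\ell(\Frob_p)=1$, and $r_\ell(\Frob_p)$ has determinant $1$ and trace $a_p$. The same holds for $q$.

So $A=\overline r_\ell(\Frob_p)$ and $B=\overline r_\ell(\Frob_q)$ have nonzero trace, and they are diagonal in the basis of Lemma~\ref{small}. Write $A=\diag(x,x^{-1})$ and $B=\diag(y,y^{-1})$. In $\overline\F_\ell$ we have
\[
d_pd_q=(x-x^{-1})^2(y-y^{-1})^2=\bigl(\tr(AB)-\tr(AB^{-1})\bigr)^2.
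\]
Both traces on the right are values of $\tr\overline r_\ell$, so they lie in $\F_\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

If some $r_\ell$ in \eqref{decomp} is odd, then (2) holds by Proposition~\ref{odd}. Otherwise $T$ is the set of all $\ell$ for which $\rho_\ell$ is reducible, and we must show that it has density zero. We may assume that $T$ is nonempty.

By Lemma~\ref{fields}, the numbers $d_p$ with $p\in P$ lie in infinitely many classes of $\Q^\times/(\Q^\times)^2$. Fix $q\in P$. For every $n$ we can then choose $p_1,\dots,p_n\in P$ such that
\[
L=\Q\bigl(\sqrt{d_{p_1}d_q},\dots,\sqrt{d_{p_n}d_q}\bigr)
\]
has degree $2^n$. By Lemma~\ref{square}, almost all $\ell\in T$ split completely in $L$. Hence $T$ has upper density at most $2^{-n}$, in both the natural and the Dirichlet sense. As $n$ is arbitrary, (1) holds. \qed

\section{The Tate conjecture for the surfaces of van Geemen and Top}\label{sec-tate}

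For a smooth projective surface $Z$ over $\Q$, call the elements of $H^2_{\text{\rm\'et}}(Z_{\overline\Q},\Q_\ell(1))^{G_\Q}$ \emph{Tate classes}. Call them \emph{algebraic} if they are $\Q_\ell$-linear combinations of classes of divisors defined over $\Q$. The cycle class map on $\NS(Z)\otimes\Q_\ell$ is always injective, so the Tate conjecture says that all Tate classes are algebraic. By the blow-up formula, this is a birational invariant of $Z$. It holds for every $\ell$ if $Z$ is geometrically rational, and also if $Z$ is a $K3$ surface \cite{An}.

\subsection{The surfaces and three quotients}

Let $a\in\Q\setminus\{\pm1\}$. As in \cite[\S4.1]{DW}, the surface $\mathcal S_a$ is the elliptic surface over $\mathbb P^1_z$ given by
\[
Y^2=X(X^2+2CX+1),\qquad C=a+\frac{a+1}{t^2},\qquad t=\frac{u^2-4}{4u},\qquad u=z-\frac1z.
\]
We take its smooth relatively minimal model. The Klein four-group $\Gamma=\{z\mapsto\pm z^{\pm1}\}$ fixes $u^2$, hence $t^2$. It therefore acts on the function field of $\mathcal S_a$, fixing $X$ and $Y$. By uniqueness of the relatively minimal model, it acts on $\mathcal S_a$ by automorphisms defined over $\Q$.

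\begin{Lem}\label{quotients}
For each $\gamma\in\Gamma\setminus\{1\}$, the quotient $\mathcal S_a/\langle\gamma\rangle$ is birational over $\Q$ to a $K3$ surface or a geometrically rational surface.
\end{Lem}

\begin{proof}
The fixed field of $\gamma$ in $\Q(z)$ is $\Q(s)$, and $t^2=N(s)^2/M(s)$, with $s$, $N$ and $M$ as follows.
\[
\begin{array}{c|c|c|c}
\gamma(z)&s&N(s)&M(s)\\ \hline
-1/z&z-1/z&s^2-4&16s^2\\
1/z&z+1/z&s^2-8&16(s^2-4)\\
-z&z^2&s^2-6s+1&16s(s-1)^2
\end{array}
\]
Replacing $(X,Y)$ by $(X/N^2,Y/N^3)$, we see that the quotient is birational to the elliptic surface
\[
Y^2=X^3+2\bigl(aN^2+(a+1)M\bigr)X^2+N^4X
\]
over $\mathbb P^1_s$. Its $j$-invariant $64(4C^2-3)^3/(C^2-1)$ is not constant, and the coefficients of $X^2$ and $X$ have degrees at most $4$ and $8$. So its relatively minimal model has $\chi(\mathcal O)=1$ or $2$, and is accordingly geometrically rational or $K3$ (see \cite{SS}).
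\end{proof}

\subsection{Proof of Theorem \ref{tate}}

For any Tate class $\xi$ on $\mathcal S_a$,
\[
2\xi=\sum_{\gamma\ne1}(\xi+\gamma^*\xi)-\sum_{\gamma\in\Gamma}\gamma^*\xi.
\]
Each $\xi+\gamma^*\xi$ is a Tate class fixed by $\gamma$, and the last sum is a Tate class fixed by $\Gamma$. We may thus assume that $\xi$ is fixed by some $\gamma\ne1$.

Let $b\colon\mathcal S'\to\mathcal S_a$ be the blow-up of the isolated fixed points of $\gamma$. Then $Z=\mathcal S'/\langle\gamma\rangle$ is smooth, and the quotient map $\pi$ identifies the cohomology of $Z$ with the $\gamma$-invariant cohomology of $\mathcal S'$, compatibly with $G_\Q$. So $b^*\xi=\pi^*\eta$ for a Tate class $\eta$ on $Z$. By Lemma~\ref{quotients}, $\eta$ is algebraic. Hence so is $\xi=b_*\pi^*\eta$. \qed

\end{document}
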